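\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\subpart}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bx}{\mathsf{B}}
\newcommand{\Nb}{\mathsf{N}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Box complexes, sparse subgraphs,\\ and the Erd\H{o}s--Hajnal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological lower bound for the chromatic number is bounded on graphs without a fixed
complete bipartite subgraph. We determine which sparse subgraphs of large chromatic number
it nevertheless forces. For a finite family $\mathcal F$ of graphs, a box complex of large index
forces an $\mathcal F$-free subgraph of large chromatic number if and only if no member of
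$\mathcal F$ is bipartite. In particular, the Erd\H{o}s--Hajnal conjecture on subgraphs of large
girth fails for topologically chromatic graphs, and it fails in a strong form. For all $n$ and $k$
there is an explicit generalized Mycielski graph whose box complex is homotopy equivalent to $S^n$
and all of whose subgraphs of girth at least $8k+7$ map homomorphically to the odd cycle $C_{2k+1}$.
\end{abstract}

\section{Introduction}

There are two classical reasons for a graph without large cliques to need many colors. One is
the probabilistic argument of Erd\H{o}s~\cite{E59}, which produces graphs of large girth. The other
is the topological argument of Lov\'asz~\cite{L}, which in terms of the box complex reads
$\chi(G)\ge\ind\Bx(G)+2$, see~\cite{MZ}. The second argument cannot replace the first. By the
$K_{\ell,m}$-theorem of Csorba, Lange, Schurr, and Wa{\ss}mer~\cite{CLSW}, which extends a result
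of Walker~\cite{W}, a graph without a $K_{\ell,m}$ satisfies $\ind\Bx(G)\le\ell+m-3$. This leaves
open whether the first reason is always hidden inside the second: does a graph with a large
topological bound \emph{contain} a $K_{\ell,m}$-free graph, or even a graph of large girth, with
large chromatic number?

Erd\H{o}s and Hajnal~\cite{E69} conjectured that every graph of sufficiently large chromatic number
has a subgraph of large girth and large chromatic number. R\"odl~\cite{R} proved this for girth
four, and Steiner~\cite{St} proved it with odd girth in place of girth. Mohar and Wu~\cite{MW}
verified the full conjecture for Kneser graphs, the main examples of the topological method.
The general conjecture was recently disproved by Kohlmeyer and Kruer. Nguyen and Walczak~\cite{NW}
explain and sharpen their construction, and obtain graphs of large chromatic number whose
$C_4$-free subgraphs are $3$-colorable. These examples rest on a probabilistic argument.

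In section~\ref{sec:negative} we show that counterexamples occur among the oldest graphs for which
the topological bound is tight, the generalized Mycielski graphs of Stiebitz~\cite{Sti}. It suffices
to let the numbers of layers decrease rapidly. The resulting graphs have a box complex homotopy
equivalent to a sphere of any given dimension, but their $K_{\ell,m}$-free subgraphs are
$(2\ell+1)$-colorable. Moreover, their subgraphs of girth at least $8k+7$ map to $C_{2k+1}$.
So subgraphs of large girth are not only $3$-colorable, they are as close to bipartite as one
wishes. The tool is a nearly bipartite spanning subgraph, which is introduced in
section~\ref{sec:slabs}. What is new here is the topological statement, the bound by arbitrary odd
cycles, and the use of a classical deterministic construction. For $C_4$-free subgraphs we obtain
five colors and do not match the three of~\cite{NW}.

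Finally, section~\ref{sec:positive} shows what a large index does force. If a graph $F$ does not
map to a graph $K$, then every graph whose box complex has index at least $|V(F)|^2|V(K)|+|V(F)|$
has a subgraph that maps to $F$ but not to $K$. This gives Steiner's conclusion with polynomial
bounds under a topological hypothesis. Together the two theorems answer the question above for
every finite family of forbidden subgraphs.

\section{Preliminaries}

We fix notation and collect the known facts that are used. The topological background can be found
in~\cite{M}.

\subpart{Graphs}
Graphs are finite and simple. Subgraphs need not be induced, and a graph is \emph{$F$-free} if it
has no subgraph isomorphic to $F$. The \emph{girth} (\emph{odd girth}) is the length of a shortest
cycle (odd cycle), and is infinite if there is none. We write $G\to K$, and say that $G$ \emph{maps
to} $K$, if there is a homomorphism from $G$ to $K$.

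\subpart{Box Complex}
The \emph{neighborhood complex} $\Nb(G)$ consists of the sets of nodes that have a common neighbor.
The \emph{box complex} $\Bx(G)$ has a simplex for each pair $(A,B)$ of sets in $\Nb(G)$ such that
every node of $A$ is adjacent to every node of $B$. We identify it with the set of all
$x\in\R^{V(G)}$ with $\sum_v|x_v|=1$ for which
$(\{v:x_v>0\},\{v:x_v<0\})$ is such a pair. The $\Z_2$-action is $x\mapsto-x$, and
$\ind\Bx(G)$ is the least $d$ for which there is a continuous odd map $\Bx(G)\to S^d$.
We have $\chi(G)\ge\ind\Bx(G)+2$ by~\cite{MZ}. The complexes $\Bx(G)$ and $\Nb(G)$ are homotopy
equivalent~\cite{CLSW}. If $\Bx(G)$ is $(n-1)$-connected, then $\ind\Bx(G)\ge n$, see~\cite{M}.

\subpart{Angles}
For $t\in\R/2\Z$ let $\|t\|\in[0,1]$ be the distance from $t$ to $0$. Given a map
$\theta:V(G)\to\R/2\Z$, the \emph{defect} of an edge $xy$ is $\|\theta(x)-\theta(y)-1\|$. We take
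$\Z_{2k+1}$ as the node set of $C_{2k+1}$, two nodes being adjacent if they differ by $k$ or $k+1$.
Then
\begin{equation}\label{eq:angles}
  \text{if all edges have defect at most } \tfrac1{2k+1}, \text{ then } G\to C_{2k+1}.
\end{equation}
Indeed, for an edge $xy$ the number $\frac{2k+1}{2}(\theta(x)-\theta(y))$ lies in $[k,k+1]$ modulo
$2k+1$, so $x\mapsto\lfloor\frac{2k+1}{2}\theta(x)\rfloor$ is a homomorphism.

\subpart{Generalized Mycielski Graphs}
For $L\ge2$ the graph $M_L(G)$ has the nodes $(v,p)$ with $v\in V(G)$ and $0\le p\le L-1$, and one
further node $z$, the \emph{apex}. It has three kinds of edges:
\begin{itemize}
\item \emph{base edges} $(u,0)(v,0)$ for $uv\in E(G)$,
\item \emph{layer edges} $(u,p)(v,p+1)$ for $uv\in E(G)$ and $0\le p\le L-2$,
\item \emph{apex edges} $z(v,L-1)$ for $v\in V(G)$.
\end{itemize}
Given $L_1,\dots,L_n$, put $G_0=K_2$ and $G_j=M_{L_j}(G_{j-1})$, with apex $z_j$.
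Each step suspends the neighborhood complex up to homotopy~\cite{Sti,GJS} and requires at most one
new color. Hence
\begin{equation}\label{eq:sphere}
  \Bx(G_n)\simeq S^n,\qquad \ind\Bx(G_n)=n,\qquad \chi(G_n)=n+2 .
\end{equation}
An odd cycle of $G_j$ that avoids $z_j$ projects to an odd closed walk of $G_{j-1}$. One that
passes through $z_j$ has to use a base edge. So $G_n$ has odd girth at least $2\min_jL_j+1$.

\subpart{Levels and Heights}
Every node of $G_n$ has the form $x=(u,p_{i+1},\dots,p_n)$, where either $i=0$ and $u\in V(K_2)$, or
$i\ge1$ and $u=z_i$. We call $\lev(x):=i$ its \emph{level} and $p_j(x):=p_j$, for $j>\lev(x)$, its
\emph{$j$-th height}. Directly from the definition:
\begin{itemize}
\item[(H1)] The $j$-th heights of two adjacent nodes of level less than $j$ differ by at most $1$.
\item[(H2)] A node $x$ of level less than $j$ with a neighbor of level $j$ has $p_j(x)=L_j-1$.
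\end{itemize}
Let $Z_j:=\{x:\lev(x)>j\}$ and $N_j:=L_{j+1}\cdots L_n$, with $N_n=1$. For $i\ge1$ there are $N_i$
nodes of level $i$, and $N_i\le N_{i-1}/2$. Thus $|Z_j|\le N_j$ and $|V(G_n)|\le3N_0$. Note that
$Z_1\supseteq Z_2\supseteq\cdots\supseteq Z_n=\emptyset$, and that $N_j$ does not depend on $L_j$.

\section{Slabs and a Nearly Bipartite Subgraph}
\label{sec:slabs}

In this section and the next we fix integers $n\ge1$ and $r\ge2$, put $W:=2^n(2r+1)^2$, and assume
\begin{equation}\label{eq:growth}
  L_j\ \ge\ W^2N_j^{\,r}\qquad\text{for } j=1,\dots,n .
\end{equation}

\subpart{Slabs}
A \emph{$j$-slab} is a set of the form
\[
  S_j=\{x\in V(G_n):\ \lev(x)<j \text{ and } a_j\le p_j(x)\le a_j+W\},
\]
where $a_j$ is an integer with $1\le a_j$ and $a_j+W\le L_j-4r-3$. Condition~\eqref{eq:growth}
leaves a lot of room for its position.

\begin{lemma}\label{lem:room}
Every set of at most $(2r+1)N_j^{\,r}$ nodes of $G_n$ is disjoint from some $j$-slab.
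\end{lemma}

\begin{proof}
Since $4r+5\le W$, we have
\[
  \bigl((2r+1)N_j^{\,r}+1\bigr)(W+1)+4r+3\ \le\ (4r+5)WN_j^{\,r}\ \le\ L_j .
\]
So there are more than $(2r+1)N_j^{\,r}$ pairwise disjoint $j$-slabs.
\end{proof}

\subpart{Cut Edges}
Suppose that a $j$-slab $S_j$ has been chosen for each $j=1,\dots,n$. A \emph{cut edge} is an edge
$xy$ of $G_n$ with $x\in S_j$ and $y\in Z_j$ for some $j$. Then $\lev(x)<j<\lev(y)$, and we say that
the edge \emph{starts} at $x$. For a node $x$ that lies in some slab, let $j(x)$ be the least $j$
with $x\in S_j$. As the sets $Z_j$ are nested, the cut edges starting at $x$ are exactly the edges
from $x$ to $Z_{j(x)}$. Let $G_n^-$ be the graph $G_n$ with all cut edges deleted.

\subpart{An example}
For $n=2$ the graph $G_1$ is the cycle $C_{2L_1+1}$, and $G_2$ is a $4$-chromatic quadrangulation
of the projective plane. Here $Z_1=\{z_2\}$. The slab $S_1$ consists of all nodes above two short
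arcs of $G_1$, and the cut edges join $z_2$ to the last layer of $S_1$. An odd cycle has a map to
$\R/2\Z$ with small defects that takes only the values $0$ and $1$ outside these two arcs. Once the
cut edges are gone, the apex no longer sees the place where this map turns, and the obstruction to
a $3$-coloring disappears. The next lemma shows that the same happens in all dimensions at once.

\begin{lemma}\label{lem:angle}
For every choice of the slabs there is a map $\theta:V(G_n)\to\R/2\Z$ for which all edges of $G_n^-$
have defect less than $1/(2r+1)^2$.
\end{lemma}

\begin{proof}
The numbers $a_1,\dots,a_j$ define slabs, cut edges, and a subgraph $G_j^-$ in $G_j$ in the same
way, with $G_0^-=K_2$. Call a node of $G_j$ \emph{free} if it lies in none of these slabs. Then
$z_j$ is free, and $(v,p)$ is free if and only if $v$ is free in $G_{j-1}$ and
$p\notin[a_j,a_j+W]$. The edges of $G_j^-$ are the base and layer edges that come from edges of
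$G_{j-1}^-$, together with the apex edges $z_j(v,L_j-1)$ for which $v$ is free.

We construct maps $\theta_j:V(G_j)\to\R/2\Z$ such that
\begin{itemize}
\item[(i)] $\theta_j(x)\in\{0,1\}$ for every free node $x$, and
\item[(ii)] every edge of $G_j^-$ has defect at most $\varepsilon_j:=(2^j-1)/W$.
\end{itemize}
Then $\theta:=\theta_n$ is as required. Let $\theta_0$ take the values $0$ and $1$ on the two nodes
of $K_2$. Given $\theta_{j-1}$, define real numbers in $[0,1]$ by
\[
  \tau(p):=\min\Bigl\{1,\max\Bigl\{0,\frac{p-a_j}{W}\Bigr\}\Bigr\},
  \qquad
  \rho(v,p):=\|L_j-p-\theta_{j-1}(v)\|,
\]
and set
\[
  \theta_j(z_j):=0,\qquad \theta_j(v,p):=\theta_{j-1}(v)+\tau(p)\rho(v,p).
\]

Let $v$ be free. If $p<a_j$, then $\theta_j(v,p)=\theta_{j-1}(v)$. If $p>a_j+W$, then $\tau(p)=1$,
and $\rho(v,p)$ is the element of $\{0,1\}$ congruent to $L_j-p-\theta_{j-1}(v)$ modulo $2$. Hence
$\theta_j(v,p)=L_j-p$ in $\R/2\Z$. This proves (i). For $p=L_j-1$ it also shows that the apex edges
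of $G_j^-$ have defect $0$.

Now let $uv$ be an edge of $G_{j-1}^-$. Since $\tau(0)=0$, the base edge $(u,0)(v,0)$ has the same
defect as $uv$. For a layer edge $(u,p)(v,p+1)$ the triangle inequality gives
\[
  |\rho(u,p)-\rho(v,p+1)|\ \le\ \|\theta_{j-1}(u)-\theta_{j-1}(v)-1\|\ \le\ \varepsilon_{j-1}.
\]
Also $|\tau(p)-\tau(p+1)|\le1/W$. So the two products $\tau\rho$ differ by at most
$\varepsilon_{j-1}+1/W$, and the edge has defect at most $2\varepsilon_{j-1}+1/W=\varepsilon_j$.
\end{proof}

\section{Spheres Without Sparse Chromatic Subgraphs}
\label{sec:negative}

\begin{theorem}\label{thm:negative}
Let $n\ge1$ and $r\ge2$, and let $L_1,\dots,L_n$ satisfy~\eqref{eq:growth}. Then
$\Bx(G_n)\simeq S^n$, $\chi(G_n)=\ind\Bx(G_n)+2=n+2$, and $G_n$ has odd girth greater than $r$.
Moreover, for all positive integers $k,\ell,m\le r$:
\begin{itemize}
\item[\textup{(a)}] every $K_{\ell,m}$-free subgraph of $G_n$ is $(2\ell+1)$-colorable;
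\item[\textup{(b)}] every subgraph of $G_n$ of girth at least $8k+7$ maps to $C_{2k+1}$.
\end{itemize}
\end{theorem}

In particular, subgraphs of girth at least $5$ are $5$-colorable and subgraphs of girth at least
$15$ are $3$-colorable, however large $n$ is. The odd cycle in (b) cannot be replaced by $K_2$,
since $G_n$ contains an odd cycle and all of its odd cycles are longer than $8r+7$. With equality
in~\eqref{eq:growth} we have $N_{j-1}=W^2N_j^{\,r+1}$, so $G_n$ has at most $3W^{(r+1)^n}$ nodes.
For fixed $r$ this is doubly exponential in the chromatic number.

The first sentence of the theorem follows from~\eqref{eq:sphere} and the bound on the odd girth.
For (a) and (b) we place the slabs according to the given subgraph, so that it uses few cut edges.
Counting common neighbors between layers of very different sizes goes back to Pyber, R\"odl, and
Szemer\'edi~\cite{PRS}, and layers of this kind also underlie the examples in~\cite{NW}. The last
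step for (b) is a precoloring extension in the spirit of Albertson and West~\cite{AW}.

\begin{proof}[Proof of \textup{(a)}]
Let $H$ be a $K_{\ell,m}$-free subgraph of $G_n$. Any $\ell$ nodes of $Z_j$ have at most $m-1$
common neighbors in $H$. So at most $(m-1)N_j^{\,\ell}\le rN_j^{\,r}$ nodes have $\ell$ or more
$H$-neighbors in $Z_j$. By Lemma~\ref{lem:room} we can choose each $S_j$ so that it contains none
of them. Then at most $\ell-1$ cut edges of $H$ start at any node $x$, because all of them end in
$Z_{j(x)}$.

By Lemma~\ref{lem:angle} and~\eqref{eq:angles} there is a homomorphism
$c:G_n^-\to C_{2\ell+1}$. Give each node $x$ the list
\[
  \{c(x),c(x)+1,\dots,c(x)+\ell-1\}\subset\Z_{2\ell+1}.
\]
Nodes that are adjacent in $G_n^-$ have disjoint lists. Now color the nodes of $H$ from their
lists, in order of decreasing level. When $x$ is reached, the other ends of the cut edges of $H$
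that start at $x$ are already colored. There are at most $\ell-1$ of them, so some color in the list
of $x$ is used on none of them. This gives a proper coloring of $H$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $H$ be a subgraph of $G_n$ of girth at least $8k+7$. Put $R:=2k+1$, so that the girth exceeds
$4R+2$.

\emph{Choice of the slabs.}
A \emph{$j$-link} is a path in $H$ with two distinct ends in $Z_j$ and with between $1$ and $2R$
inner nodes, all of level less than $j$. Two different $j$-links with the same ends would contain a
cycle of length at most $4R+2$. So there are at most $\binom{N_j}{2}$ of them, with at most
$RN_j^2\le(2r+1)N_j^{\,r}$ inner nodes in total. By Lemma~\ref{lem:room} we can choose each $S_j$
so that it contains no inner node of a $j$-link. Let $H^-$ be $H$ without its cut edges, and let $d$
denote distance in $H^-$. An \emph{anchor} is a node at which a cut edge of $H$ starts.

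\emph{Anchors are far apart.}
Let $xy$ be a cut edge of $H$ that starts at $x$, and let $j=j(x)$. We claim:
\begin{equation}\label{eq:ball}
  \text{every node within distance $2R$ of $x$ in $H-xy$ has level less than $j$.}
\end{equation}
Otherwise $H-xy$ contains a path $x=x_0,x_1,\dots,x_q,y'$ with $q\le2R-1$ in which all $x_i$ have
level less than $j$, while $\lev(y')\ge j$. By (H1),
\[
  p_j(x_q)\ \le\ (L_j-4r-3)+(2R-1)\ \le\ L_j-2 .
\]
So $\lev(y')\ne j$ by (H2), that is, $y'\in Z_j$. If $y'=y$, then the path and the edge $xy$ form a
cycle of length at most $2R+1$. If $y'\ne y$, then $y,x_0,\dots,x_q,y'$ is a $j$-link with the inner
node $x\in S_j$. Both are impossible, which proves~\eqref{eq:ball}.

It follows that exactly one cut edge of $H$ starts at each anchor $x$. We denote its other end by
$x^*$. It also follows that
\begin{equation}\label{eq:far}
  d(x,x')\ge2R\qquad\text{for distinct anchors } x,x'.
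\end{equation}
To see this, assume $j(x)\le j(x')$ and $d(x,x')\le2R-1$. Then ${x'}^*$ lies in
$Z_{j(x')}\subseteq Z_{j(x)}$ and is within distance $2R$ of $x$ in $H-xx^*$, contrary
to~\eqref{eq:ball}.

\emph{Turning the angles near the anchors.}
Take $\theta$ from Lemma~\ref{lem:angle}. For real numbers $\delta_x$ with $|\delta_x|\le1-1/R$, one
for each anchor $x$, define
\[
  \theta'(v):=\theta(v)+\sum_{x\text{ anchor}}\delta_x\,
       \max\Bigl\{0,\,1-\frac{d(x,v)}{R}\Bigr\}\qquad(v\in V(H)).
\]
Let $uv$ be an edge of $H^-$. The summand of $x$ can differ at $u$ and $v$ only if $u$ or $v$ is
within distance $R-1$ of $x$. By~\eqref{eq:far} this happens for at most one anchor, and then the
difference is at most $|\delta_x|/R$. So for any choice of the $\delta_x$, the defect of $uv$ with
respect to $\theta'$ is at most
\[
  \frac1{(2r+1)^2}+\frac{1-1/R}{R}\ \le\ \frac1R .
\]

It remains to take care of the cut edges $xx^*$. We have $\theta'(x)=\theta(x)+\delta_x$
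by~\eqref{eq:far}. The value $\theta'(x^*)$ depends on $\delta_{x'}$ only if $d(x',x^*)<R$, and in
this case~\eqref{eq:ball}, applied to $x'$, gives
\[
  j(x')\ >\ \lev(x^*)\ >\ j(x).
\]
We may therefore choose the numbers $\delta_x$ in order of decreasing $j(x)$. When $x$ is reached,
$\theta'(x^*)$ is already determined. Since $\theta(x)$ is at distance at most $1$ from
$\theta'(x^*)+1$, there is a $\delta_x$ with $|\delta_x|\le1-1/R$ for which $xx^*$ has defect at
most $1/R$. In the end all edges of $H$ have defect at most $1/R$, and $H\to C_{2k+1}$
by~\eqref{eq:angles}.
\end{proof}

Galluccio, Goddyn, and Hell~\cite{GGH} proved that in a proper minor-closed class the graphs of
sufficiently large girth map to any given odd cycle. Theorem~\ref{thm:negative} shows that this
property puts no bound on the chromatic number, nor even on the index.

\begin{corollary}
There is a class of graphs, closed under taking subgraphs, on which $\ind\Bx(G)$ is unbounded and
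in which, for every $k$, all graphs of sufficiently large girth map to $C_{2k+1}$.
\end{corollary}

\begin{proof}
For each $n\ge2$ take a graph $G_n$ from Theorem~\ref{thm:negative} with $r=n$, and consider all
subgraphs of these graphs. Fix $k$. Part (b) applies whenever $n\ge k$. In the finitely many
remaining graphs, every subgraph of sufficiently large girth is a forest.
\end{proof}

\section{Subgraphs Forced by a Large Index}
\label{sec:positive}

\begin{theorem}\label{thm:positive}
Let $F$ and $K$ be graphs with $s$ and $k$ nodes such that $F\not\to K$. If
\[
  \ind\Bx(G)\ \ge\ s^2k+s,
\]
then $G$ has a subgraph $H$ with $H\to F$ and $H\not\to K$.
\end{theorem}

For $K=K_k$ and $\chi(F)=k+1$, the subgraph $H$ maps to $F$ and has the same chromatic number as
$F$. For fixed $g$ there are graphs $F$ of girth greater than $g$ with $\chi(F)>k$ whose order is
polynomial in $k$, see~\cite{E59}. Homomorphisms do not increase the odd girth. So an index that is
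polynomial in $k$ forces a subgraph of odd girth greater than $g$ and chromatic number greater
than~$k$.

The proof cuts the node set into intervals as in the theorem of Hobby and Rice~\cite{HR}. The cuts
depend on the point of $\Bx(G)$, and they are made locally constant by the standard covering
argument for finding a large fiber of a map, compare~\cite{G}.

\begin{proof}
Let $V(G)=\{1,\dots,N\}$, $V(F)=\{1,\dots,s\}$, and $V(K)=\{1,\dots,k\}$. Assume that every subgraph
of $G$ that maps to $F$ also maps to $K$. We construct a continuous odd map from $\Bx(G)$ to
$\R^{s^2k+s}\setminus\{0\}$, which shows $\ind\Bx(G)<s^2k+s$.

\emph{A linear map for each partition.}
Let $\Delta$ be the $(s-1)$-dimensional simplex of all $t=(t_0,\dots,t_s)$ with
$0=t_0\le t_1\le\dots\le t_s=N$. Each $t\in\Delta$ partitions $V(G)$ into the possibly empty sets
\[
  V_a(t):=\{v:\ t_{a-1}\le v-1<t_a\},\qquad a=1,\dots,s .
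\]
Let $H_t$ be the spanning subgraph of $G$ formed by the edges between $V_a(t)$ and $V_b(t)$ for all
$ab\in E(F)$. Then $H_t\to F$, so there is a homomorphism $c_t:H_t\to K$. Define a linear map
$g_t:\R^N\to\R^{sk}$ by
\[
  g_t(x)_{a,i}:=\sum_{v\in V_a(t),\ c_t(v)=i}x_v .
\]
We claim:
\begin{equation}\label{eq:nonzero}
  \text{if $x\in\Bx(G)$ and its support meets every $V_a(t)$, then } g_t(x)\ne0 .
\end{equation}
Suppose that $g_t(x)=0$. For each $a$ let $i(a)$ be the color of some node of $V_a(t)$ in the
support of $x$. Since $g_t(x)_{a,i(a)}=0$, there are nodes $u_a,w_a\in V_a(t)$ of color $i(a)$ with
$x_{u_a}>0>x_{w_a}$. If $ab\in E(F)$, then $u_aw_b$ is an edge of $G$, because $x\in\Bx(G)$, and hence
an edge of $H_t$. So $i(a)i(b)\in E(K)$. Thus $i$ is a homomorphism from $F$ to $K$, a contradiction.

\emph{Cuts that depend on the point.}
For $x\in\Bx(G)$ let $f_x$ be the step function on $[0,N]$ with value $x_v$ on $(v-1,v)$. Then
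$|f_x|\le1$ and $\int_0^N|f_x|=1$. Let $T(x)\in\Delta$ cut $[0,N]$ into $s$ intervals of equal mass
with respect to the density $|f_x|+\frac1{2sN}$. This density is positive, so $T$ is well defined and
continuous, and $T(-x)=T(x)$. On each of the $s$ intervals the integral of $|f_x|$ is at least
$\frac1s-\frac1{2s}=\frac1{2s}$. Define a continuous odd map $\varphi:\Bx(G)\to\R^s$ by
\[
  \varphi(x)_a:=\int_{T(x)_{a-1}}^{T(x)_a}f_x .
\]
We claim:
\begin{equation}\label{eq:stable}
  \text{if $\varphi(x)=0$ and $\max_a|t_a-T(x)_a|<\tfrac1{8s}$, then } g_t(x)\ne0 .
\end{equation}
Indeed, on each interval of $T(x)$ both the positive and the negative part of $f_x$ have integral at
least $\frac1{4s}$. Moving the two ends by less than $\frac1{8s}$ each removes less than this. So
$f_x$ takes both signs on $(t_{a-1},t_a)$. Hence there are nodes $v<v'$ in the support of $x$ such
that $(v-1,v)$ and $(v'-1,v')$ both meet $(t_{a-1},t_a)$. Then $t_{a-1}<v\le v'-1<t_a$, so
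$v'\in V_a(t)$. This holds for every $a$, and~\eqref{eq:nonzero} applies.

\emph{Gluing.}
Triangulate $\Delta$ so that all simplices have diameter less than $\frac1{8s}$ in the maximum norm.
For each face $\sigma$ of the triangulation let $t^\sigma$ be its barycenter, and let
$\lambda_\sigma:\Delta\to[0,1]$ be the barycentric coordinate of the vertex $t^\sigma$ in the
barycentric subdivision. At each point $t\in\Delta$ some $\lambda_\sigma$ is positive, at most one
for each dimension of $\sigma$. If $\lambda_\sigma(t)>0$, then $t$ is at distance less than
$\frac1{8s}$ from $t^\sigma$. For $e=0,\dots,s-1$ put
\[
  \psi_e(x):=\sum_{\dim\sigma=e}\lambda_\sigma(T(x))\,g_{t^\sigma}(x)\ \in\ \R^{sk}.
\]
The map $(\varphi,\psi_0,\dots,\psi_{s-1}):\Bx(G)\to\R^{s+s^2k}$ is continuous and odd. If
$\varphi(x)=0$, choose $\sigma$ with $\lambda_\sigma(T(x))>0$. Then
$\psi_{\dim\sigma}(x)=\lambda_\sigma(T(x))\,g_{t^\sigma}(x)$, which is nonzero by~\eqref{eq:stable}.
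So the map has no zero.
\end{proof}

\begin{corollary}
For a finite family $\mathcal F$ of graphs the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] For every $k$ there is a $t$ such that every graph $G$ with $\ind\Bx(G)\ge t$ has a
subgraph of chromatic number greater than $k$ that contains no member of $\mathcal F$.
\item[\textup{(ii)}] No member of $\mathcal F$ is bipartite.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that (ii) holds. Choose $F$ with $\chi(F)>k$ whose girth exceeds the order of every member
of $\mathcal F$, and apply Theorem~\ref{thm:positive} with $K=K_k$. Every odd cycle of the resulting
subgraph $H$ is at least as long as the girth of $F$, so $H$ contains no member of $\mathcal F$.

If some member of $\mathcal F$ is bipartite, then it is contained in $K_{\ell,\ell}$ for some
$\ell\ge2$. A graph that contains no member of $\mathcal F$ is then $K_{\ell,\ell}$-free. So
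Theorem~\ref{thm:negative}(a) with $r=\ell$ and $n=t$ shows that (i) fails for $k=2\ell+1$.
\end{proof}

Two questions remain open. We do not know whether a large index forces a $C_4$-free subgraph of
chromatic number $4$. By Theorem~\ref{thm:negative} it does not force one of chromatic number $6$.
Nor do we know whether for every $k$ there is an $\ell$ such that a large index forces a
$K_{\ell,\ell}$-free subgraph of chromatic number $k$. By Theorem~\ref{thm:negative}, such an $\ell$
would have to be at least $(k-1)/2$.

\end{document}
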